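# The Riemann-Lanczos Problem: Generic Existence in 4 Dimensions and Generic Non-Existence in 5 or More Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Some metrics have a Lanczos potential for their Riemann tensor and others do not. We determine which behaviour is generic, in every dimension and signature.

In 4 dimensions, every analytic metric whose curvature satisfies an explicit open and dense condition at a point has a Riemann-Lanczos potential near that point. We solve the Cauchy problem and give examples of Kasner type. In 5 or more dimensions, a generic smooth metric has no such potential on any open set.

For the Weyl-Lanczos problem the threshold is one dimension higher: existence is generic in 5 dimensions and non-existence is generic in 6 or more. We also give an explicit 5-dimensional metric with no Weyl-Lanczos potential near a given point. This answers the question of Edgar and Höglund on dimensions 5 and 6.

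## I. Introduction

Let $g$ be a metric of any signature in $n\ge3$ dimensions, with $[\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b$. We write $\mathcal R$ for the space of tensors with the algebraic symmetries of the Riemann tensor, and $\mathcal L$ for the space of tensors with

$$L_{abc}=L_{[ab]c},\qquad L_{[abc]}=0 .$$

Their dimensions are $n^2(n^2-1)/12$ and $\ell=n(n^2-1)/3$. The Lanczos operator from $\mathcal L$ to $\mathcal R$ is

$$(DL)_{abcd}=\nabla_dL_{abc}-\nabla_cL_{abd}+\nabla_bL_{cda}-\nabla_aL_{cdb}. \tag{1}$$

For symmetric tensors we put $(h\wedge S)_{abcd}=h_{ac}S_{bd}+h_{bd}S_{ac}-h_{ad}S_{bc}-h_{bc}S_{ad}$. With $R$ denoting the full Riemann tensor, the **Riemann-Lanczos** and **Weyl-Lanczos** problems are

$$DL=R, \tag{R}$$

$$DL+g\wedge P=R\quad\text{for some symmetric }P. \tag{W}$$

Equation (W) says that the trace-free part of $DL$ is the Weyl tensor.

Lanczos [1] introduced (W), and Bampi and Caviglia [2] proved that it is always locally solvable for analytic metrics in 4 dimensions. The other results closest to ours are these.

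i) Bampi and Caviglia [3] argued that (R) is also always solvable in 4 dimensions. However, Massa and Pagani [4] and Edgar [5, 6] found a scalar constraint. It excludes non-zero constant curvature for $n\ge3$, and it forces $R_{abcd}R^{abcd}=0$ in vacuum. Edgar [6] left the non-Einstein case open.

ii) Dolan and Gerber [7] studied (R) as an exterior differential system. They gave solutions for particular 4-dimensional spacetimes, and argued from Cartan characters that the problem is not in involution in 5 dimensions. Failure of involution does not decide whether solutions exist. They obtained an involutive prolongation in 3 dimensions in [8].

iii) Edgar and Höglund [9] showed that (W) with an arbitrary right-hand side is obstructed in flat space for $n\ge5$. They noted an unresolved conflict with a passing claim of generic existence, made in [2] for a variant of the problem. For the Weyl tensor itself they found counterexamples when $n\ge7$, and left $n=5,6$ open [10]. A different potential, with five indices, exists in all dimensions [11].

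Our results for a generic metric are as follows.

| | $n\le4$ | $n=5$ | $n\ge6$ |
|---|---|---|---|
| (R) | solvable (Theorems 1, 2) | not solvable (Theorem 5) | not solvable (Theorem 5) |
| (W) | solvable (known [2]) | solvable (Theorem 4) | not solvable (Theorem 5) |

The existence statements are local and analytic, and they hold for every analytic right-hand side. The non-existence statements hold for smooth potentials. Theorem 6 shows that some condition on the metric is needed for (W) in 5 dimensions.

In flat space $D$ has a gauge freedom parametrised by 2-forms. Curvature breaks this freedom, and the 2-form then enters the equations algebraically. We use it as an extra unknown, in the spirit of DeTurck's treatment of the prescribed Ricci equation [12]. For non-existence we vary the metric and count Taylor coefficients, as in the notion of the strength of a system recalled in [7].

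## II. The Lanczos Operator

To treat the two problems together, we put $\mathcal N=0$ for (R) and $\mathcal N=\{g\wedge P\}$ for (W). For (R), all terms containing $P$ are to be omitted. If $H$ is a hyperplane in a tangent space, $X|_H\in\mathcal R(H)$ denotes the restriction of $X\in\mathcal R$ to $H$.

### A. The Symbol and Two Identities

**Lemma 1 (Symbol).** *For a covector $\xi\ne0$, the image of the symbol $\sigma_D(\xi)$ consists of all $X\in\mathcal R$ with $X|_{\ker\xi}=0$. Its dimension is $\ell-n(n-1)/2$.*

*Proof.* Take $\xi=dx^0$ and let $i,j,k,l\neq0$. Then $X=\sigma_D(\xi)L$ has components

$$X_{ijkl}=0,\qquad X_{ijk0}=L_{ijk},\qquad X_{0i0j}=-2L_{0(ij)} . \tag{2}$$

The components $L_{ijk}$ and $L_{0(ij)}$ can be prescribed freely, even subject to $L_{ab0}=0$. This gives the image. Its dimension is $\dim\mathcal R-\dim\mathcal R(\ker\xi)=n(n-1)(2n-1)/6$, which is the stated number. ∎

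For a 2-form $\omega$ define $(K\omega)_{abc}=\nabla_c\omega_{ab}-\nabla_{[c}\omega_{ab]}$, which lies in $\mathcal L$, and

$$(\omega\cdot R)_{abcd}=\omega_a{}^eR_{ebcd}+\omega_b{}^eR_{aecd}+\omega_c{}^eR_{abed}+\omega_d{}^eR_{abce}.$$

The next identity is familiar as an integrability condition for Killing-Yano forms.

**Lemma 2 (Broken Gauge Freedom).** $DK\omega=\omega\cdot R$.

*Proof.* Formula (1) applied to a 3-form gives minus its exterior derivative, so it annihilates $\nabla_{[c}\omega_{ab]}$. The remainder is $[\nabla_d,\nabla_c]\omega_{ab}+[\nabla_b,\nabla_a]\omega_{cd}$. By the Ricci identity this equals $(\omega\cdot R)_{abcd}$. ∎

Now let $\dot R$ and $\dot D$ be the derivatives of $R_{abcd}$ and $D$ along $g+\epsilon h$ at $\epsilon=0$. Let $(Th)_{abc}=\frac14(\nabla_ah_{bc}-\nabla_bh_{ac})$ be the usual potential of linearised gravity [1, 2]. For fixed fields $L$ and $P$, put

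$$Mh=\dot R-D(Th)-\dot DL-h\wedge P,\qquad (S_\xi)_{bc}=\xi^aL_{a(bc)} . \tag{3}$$

**Lemma 3 (Variation of the Metric).** *The operator $M$ has order at most one. Its first-order symbol at a point is linear in the value of $L$ there. On $H=\ker\xi$,*

$$\big(\sigma_M(\xi)h\big)|_H=(h\wedge S_\xi)|_H .$$

*Proof.* Up to terms of order zero in $h$, both $\dot R$ and $D(Th)$ equal

$$\tfrac12(\nabla_c\nabla_bh_{ad}+\nabla_d\nabla_ah_{bc}-\nabla_c\nabla_ah_{bd}-\nabla_d\nabla_bh_{ac}).$$

The symbol therefore comes from $-\dot DL$ alone. When its lower indices are restricted to $H$, the variation $\dot\Gamma^e_{ad}$ has symbol $-\frac12\xi^eh_{ad}$. The terms in which $\dot\Gamma$ acts on the third index of $L$ cancel in (1). The rest of $\nabla_dL_{abc}$ contributes $\frac12\xi^e(h_{ad}L_{ebc}-h_{bd}L_{eac})$. The four terms of (1) then add up to $-h\wedge S_\xi$. ∎

### B. An Existence Lemma

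**Lemma 4.** *Let $\mathcal A(u,w)=A^a\partial_au+Bu+Cw$ have analytic matrix coefficients near $0$. Suppose that, for some $\xi\ne0$, the **leading map** $(u,w)\mapsto\xi_aA^a(0)u+C(0)w$ is onto. Then $\mathcal A(u,w)=f$ has an analytic solution near $0$ for every analytic $f$.*

*Proof.* Choose coordinates with $\xi=dx^0$. Near $0$ the matrix $(A^0,C)$ has an analytic right inverse, with blocks $G$ and $G'$. By the Cauchy-Kovalevskaya theorem we can solve

$$\partial_0u=G(f-A^i\partial_iu-Bu)$$

with any analytic data on $x^0=0$. Then put $w=G'(f-A^i\partial_iu-Bu)$. ∎

If the leading map is bijective, these two equations are equivalent to $\mathcal A(u,w)=f$. The data then determine the analytic solution.

## III. Existence of Potentials

For a hyperplane $H$ at a point $p$, let $\rho_H(\omega)=(\omega\cdot R)|_H$ and

$$E_H=\operatorname{im}\rho_H+\mathcal N|_H\subset\mathcal R(H).$$

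**Definition 1 (Non-Characteristic Hyperplane).** $H$ is *non-characteristic* if $E_H=\mathcal R(H)$.

This is an open condition, and it involves only the metric and curvature at $p$.

**Theorem 1 (Local Existence).** *Let $g$ be analytic and have a non-characteristic hyperplane at $p$. For every analytic section $F$ of $\mathcal R$ there is an analytic $L$ near $p$ with $F-DL\in\mathcal N$. In particular, this holds for $F=R$.*

*Proof.* Let the hyperplane be $H=\ker\xi$. Consider the equation

$$DL'+\omega\cdot R+N=F \tag{4}$$

for $u=L'$ and $w=(\omega,N)$, where $N\in\mathcal N$. By Lemma 1, the image of its leading map contains every tensor vanishing on $H$. By hypothesis, this image restricts onto $\mathcal R(H)$. The leading map is therefore onto, and Lemma 4 solves (4). By Lemma 2 we may take $L=L'+K\omega$. ∎

### A. The Riemann-Lanczos Problem in 3 Dimensions

Here $\mathcal R(H)$ is one-dimensional. For non-null $H$, the map $\rho_H$ is, up to a non-zero factor, the derivative of the sectional curvature as $H$ rotates. Theorem 1 thus applies at every point where the sectional curvature depends on the plane.

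Combining this with Schur's lemma and the constraint in i) gives a precise form of the picture in [6, 8]. *A connected analytic 3-manifold has local potentials near all points of an open dense set, unless it has non-zero constant curvature, in which case it has none.*

A potential on a product restricts to a potential on each factor. Hence the Einstein static universe $\mathbb R\times S^3$ has no potential on any open set. In 4 dimensions it is therefore not enough for a metric to be non-Einstein.

### B. The Riemann-Lanczos Problem in 4 Dimensions

Now $\rho_H$ is a $6\times6$ matrix. For non-null $H$, regard $R|_H$ as a self-adjoint endomorphism $A$ of the 3-dimensional space $\Lambda^2H$. Put $\tau_j(H)=\operatorname{tr}A^j$ for $j=1,2,3$. These are three rational functions on the 3-dimensional space of hyperplanes at $p$.

**Theorem 2 (Criterion in 4 Dimensions).** *A non-null $H$ is non-characteristic for (R) if and only if $d\tau_1\wedge d\tau_2\wedge d\tau_3\ne0$ at $H$. Hence an analytic metric has a Riemann-Lanczos potential near every point at which $\tau_1,\tau_2,\tau_3$ are functionally independent. This holds for all curvature tensors outside a proper algebraic subset of $\mathcal R$.*

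*Proof.* Let $t(A)=(\operatorname{tr}A,\operatorname{tr}A^2,\operatorname{tr}A^3)$, a map on $\mathcal R(H)$. Up to sign, $dt\circ\rho_H$ is the derivative of $\tau$ under rotations of $H$. So $dt\circ\rho_H$ and $d\tau$ have the same rank. On the subalgebra $\mathfrak{so}(H)\cong\mathfrak{so}(\Lambda^2H)$, the map $\rho_H$ is $a\mapsto[a,A]$, whose image lies in $\ker dt$.

Let $s$ be the dimension of the kernel of $a\mapsto[a,A]$. The self-adjoint matrices commuting with $A$ form the orthogonal complement of its image, which has dimension $3+s$. The full commutant of $A$ therefore has dimension $3+2s$. A $3\times3$ matrix has a 3-dimensional commutant exactly when $I,A,A^2$ are independent, that is, when $dt$ has rank 3.

So $s=0$ if and only if $dt$ has rank 3, and in that case $[\mathfrak{so}(H),A]=\ker dt$. Each of the two conditions in the theorem implies that we are in this case. Then $\rho_H$ is onto if and only if $dt\circ\rho_H$ is onto, which proves the criterion.

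Finally, for fixed $H$, the determinant of $\rho_H$ is a polynomial in $R$. The diagonal tensors of subsection C show that it is not identically zero for a suitable $H$. ∎

We can also describe all the potentials. Let $\Sigma=\{x^0=0\}$, and call the 14 functions $u=(L_{ijk},L_{0(ij)})$ on $\Sigma$ the *Cauchy data* of $L$. By (1), the six equations $(DL)_{ijkl}=F_{ijkl}$ on $\Sigma$ involve only these data. We call them the *constraints*.

**Theorem 3 (Cauchy Problem).** *Let $n=4$, let $g$, $F$ and $\Sigma$ be analytic, and let $T_p\Sigma$ be non-characteristic for (R). Analytic data satisfying the constraints are the Cauchy data of exactly one analytic solution of $DL=F$ near $p$.*

*Proof.* Impose $L'_{ab0}=0$ in (4). By (2), the leading map is then a bijection between spaces of dimensions $14+6$ and $20$. So there is a unique solution $(L',\omega)$ with the given data. The constraints give $\rho_H(\omega)=0$ on $\Sigma$, hence $\omega|_\Sigma=0$. It follows that $K\omega$ has zero Cauchy data, and $L'+K\omega$ is the required solution.

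Conversely, let $L$ be any analytic solution with these data. The equations $(K\omega)_{ab0}=L_{ab0}$ can be solved for $\partial_0\omega_{ab}$, so they have an analytic solution with $\omega|_\Sigma=0$. The pair $(L-K\omega,\omega)$ is then the unique solution found above. ∎

The proof shows that the $(k+2)$-jet of the data at $p$ determines the $k$-jet of $L$. The $k$-jets of potentials thus form a space of dimension $O(k^3)$, whereas the dimension of the $k$-jets of 2-forms grows like $k^4$. For these metrics, therefore, *the divergence $\nabla^cL_{abc}$ cannot be prescribed arbitrarily*. This answers the question on the differential gauge raised in [6].

### C. Diagonal Curvature and Kasner Spacetimes

Suppose that the curvature operator is diagonal in an orthonormal frame, with sectional curvatures $\kappa_{ab}$, and that $\kappa_{23},\kappa_{13},\kappa_{12}$ are distinct. Independence of rational functions may be tested over $\mathbb C$, so we take $g=\delta$.

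Let $\xi$ be a unit covector near $e^0$. The eigenvalues $\mu_1,\mu_2,\mu_3$ of $R|_{\ker\xi}$ are analytic in $\xi_1,\xi_2,\xi_3$. By reflection symmetry they are even in each variable, so they are analytic functions of $y_j=\xi_j^2$.

Let $\{i,j,k\}=\{1,2,3\}$. Rotating $\xi$ in the $(0,j)$-plane keeps $R|_{\ker\xi}$ diagonal, with $\mu_j$ constant and $\mu_i=(1-y_j)\kappa_{jk}+y_j\kappa_{0k}$. The Jacobian $\det(\partial\mu_i/\partial y_j)$ at $y=0$ is therefore

$$(\kappa_{03}-\kappa_{23})(\kappa_{01}-\kappa_{13})(\kappa_{02}-\kappa_{12})+(\kappa_{02}-\kappa_{23})(\kappa_{03}-\kappa_{13})(\kappa_{01}-\kappa_{12}). \tag{5}$$

Whenever (5) is non-zero, the $\tau_j$ are independent.

For $ds^2=-dt^2+\sum_it^{2p_i}dx_i^2$ we have $\kappa_{0i}=p_i(p_i-1)/t^2$ and $\kappa_{ij}=p_ip_j/t^2$. Expression (5) becomes

$$t^{-6}\,p_1p_2p_3\Big(3\sum p_i^2-\big(\sum p_i\big)^2-2\Big).$$

Take distinct non-zero exponents with $\sum p_i=1$. If $\sum p_i^2\ne1$, Theorem 2 gives a potential near every point. If $\sum p_i^2=1$, the metric is vacuum and $R_{abcd}R^{abcd}=4\sum_{a<b}\kappa_{ab}^2>0$, so the constraint of [4] excludes a potential.

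*In this family, a potential exists exactly when the metric is not vacuum.* In particular, the Kasner solution proposed in [7] cannot be valid for these vacuum exponents.

### D. The Weyl-Lanczos Problem in 5 Dimensions

For (W) the space $E_H$ depends only on the Weyl tensor, because $\omega\cdot\mathcal N\subset\mathcal N$. When $n=4$, we have $\mathcal N|_H=\mathcal R(H)$ for every non-null $H$, and Theorem 1 recovers the theorem of [2]. The 2-form takes us one dimension further.

**Theorem 4 (Existence in 5 Dimensions).** *In each signature there is a proper algebraic subset of the 5-dimensional Weyl tensors with the following property. If the Weyl tensor of an analytic metric lies outside it at $p$, then (W) has an analytic solution near $p$, for every analytic right-hand side.*

*Proof.* Fix a non-null $H$. It is non-characteristic exactly when the map $\Lambda^2\to\mathcal R(H)/\mathcal N|_H$ induced by $\rho_H$ is bijective. Both spaces have dimension 10. The determinant is a polynomial in the Weyl tensor, and case 3 of Appendix A shows that it is not identically zero. Now apply Theorem 1. ∎

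## IV. Non-Existence in Higher Dimensions

Throughout this section, $n\ge5$ for (R) and $n\ge6$ for (W). A single counterexample would not prove generic non-existence, as the 4-dimensional case shows.

**Theorem 5 (Generic Non-Existence).** *In each such dimension and each signature there is a non-zero polynomial $\Phi$, in the components $g_{ab}$ and finitely many of their partial derivatives, with the following property. If a smooth metric has a smooth potential on an open subset of a coordinate chart, then $\Phi$ vanishes there.*

The condition $\Phi\ne0$ at a given point is open and dense in the $C^\infty$ topology. Imposing it at a countable dense set of points gives a residual set of metrics with **no potential on any open set**. The same conclusion holds for an analytic metric on a connected chart as soon as $\Phi\ne0$ at one point.

### A. Rigid Curvature Tensors

For (R), we call a tensor $L\in\mathcal L$ or a symmetric form $S$ *trivial* if it is zero. For (W), we call $L$ trivial if $L_{abc}=v_ag_{bc}-v_bg_{ac}$, and $S$ trivial if it is a multiple of the metric. In both cases, a trivial field $L$ has $DL\in\mathcal N$.

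**Definition 2 (Rigid Pair).** Let $H$ be non-null. The pair $(R,H)$ is *rigid* if the following hold after complexification:

a) $\rho_H(\omega)\in\mathcal N|_H$ implies $\omega=0$;

b) if a symmetric form $S$ on $H$ satisfies $h\wedge S\in E_H$ for all symmetric $h$ on $H$, then $S$ is trivial.

**Lemma 5.** *For fixed non-null $H$, the tensors $R$ with $(R,H)$ rigid form a non-empty Zariski-open set. If $(R,H)$ is rigid, so is $(R,H')$ for all $H'$ near $H$.*

*Proof.* Condition a) is Zariski-open, and $E_H$ has constant dimension where it holds. On that set, the inclusion in b) is a closed condition on $(R,[S])$. Here $[S]$ lies in the complex projective space of symmetric forms modulo trivial ones. Projection along a projective space is a closed map, so b) is Zariski-open too.

Appendix A gives complex examples, and the real tensors of any signature are Zariski-dense among the complex ones. The last statement follows because a small rotation of $H$ is equivalent to a small rotation of $R$. ∎

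**Lemma 6.** *If $S_\xi|_{\ker\xi}$ is trivial for all $\xi$ in a non-empty open set of non-null covectors, then $L$ is trivial.*

*Proof.* For (W), a trivial $L$ gives a trivial $S_\xi|_{\ker\xi}$, so we may assume that $L$ is trace-free. Then $S_\xi|_{\ker\xi}$ is trace-free as well. In both problems we therefore have $S_\xi|_{\ker\xi}=0$.

This condition is algebraic in $\xi$, so it holds for all non-null $\xi$. Thus $L(w,v,v)=0$ for all non-null $w$ orthogonal to $v$, and also for $w=v$. When $v$ is non-null, these vectors $w$ span the whole space. Hence $L_{a(bc)}=0$, so $L_{abc}=L_{[abc]}=0$. ∎

### B. Proof of Theorem 5

Put $r=\ell$ for (R) and $r=\ell+n(n-1)/2$ for (W), and let $k=nr$. We write $j^k$ for the $k$-jet at $0\in\mathbb R^n$. The $k$-jets of one function form a space of dimension $\binom{n+k}{n}$.

Let $J$ be the set of $(k+2)$-jets of metrics of the given signature, which we identify with polynomials. Let $J'\subset J$ consist of the jets for which $(R(0),H)$ is rigid for some $H$. The set $J'$ is semialgebraic. It is dense by Lemma 5, because $R(0)$ is a surjective affine function of the second derivatives of $g$.

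Let $Z$ be the set of triples $(g,L,P)$ such that $g\in J'$, the fields $L$ and $P$ are polynomials of degree at most $k+1$, the value $L(0)$ is non-trivial, and

$$j^k(R-DL-g\wedge P)=0. \tag{6}$$

We use three standard facts about semialgebraic sets [13]. Their projections are semialgebraic. Each is a finite union of smooth manifolds. One with empty interior lies in the zero set of a non-zero polynomial.

We claim that the projection $Y\subset J$ of $Z$ has empty interior. Suppose it does not.

*Step 1: linearisation.* By Sard's theorem, the projection is a submersion at some point $(g,L,P)$ of one of the manifolds making up $Z$. Fix this point, and let $I$ be the space of all jets $j^k(DL'+N)$ with $L'$ and $N\in\mathcal N$ analytic.

Every variation $h$ of the metric jet lifts to a tangent vector $(h,\dot L,\dot P)$ to that manifold. Differentiating (6) gives

$$j^k(\dot R-\dot DL-h\wedge P)=j^k(D\dot L+g\wedge\dot P).$$

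By (3), $j^k(Mh)\in I$ for every analytic $h$. By Lemma 2, also $j^k(\omega\cdot R)\in I$ for every analytic $\omega$. So $I$ contains the $k$-jet of every value of the operator

$$\mathcal A(L',h;\omega,N)=DL'+Mh+\omega\cdot R+N .$$

*Step 2: an upper bound.* For (R), the elements of $I$ depend linearly on the $(k+1)$-jets of $\ell=r$ functions. For (W) we may take $L'$ trace-free, so they depend linearly on the $(k+1)$-jets of $(\ell-n)+n(n+1)/2=r$ functions. Hence

$$\dim I\le r\binom{n+k+1}{n}. \tag{7}$$

*Step 3: a lower bound.* By Lemmas 5 and 6 there is a hyperplane $H=\ker\xi$ such that $(R(0),H)$ is rigid and $S_\xi|_H$ is non-trivial. Consider the leading map of $\mathcal A$ at this $\xi$, with $u=(L',h)$ and $w=(\omega,N)$.

For (W) we have $\dim\mathcal N|_H=n(n-1)/2$. So in both problems, by Lemma 1 and condition a), the variables $L',\omega,N$ contribute a subspace of dimension

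$$\ell-\tfrac12n(n-1)+\dim E_H=r .$$

By Lemma 3 and condition b), the variable $h$ contributes a tensor outside this subspace.

We can therefore choose a constant linear map $\pi:\mathcal R\to\mathbb R^{r+1}$ such that the leading map of $\pi\mathcal A$ is onto. By Lemma 4, $\pi(I)$ contains every $k$-jet of an $\mathbb R^{r+1}$-valued function. Hence

$$\dim I\ge(r+1)\binom{n+k}{n}. \tag{8}$$

Together, (7) and (8) give $(r+1)(k+1)\le r(n+k+1)$, that is, $k+1\le nr$. This contradicts $k=nr$ and proves the claim.

*Step 4: the polynomial.* Choose a non-zero polynomial $\Phi$ vanishing on $Y\cup(J\setminus J')$. Suppose that a smooth metric has a smooth potential $L$ near a point where $\Phi\ne0$. At all nearby points, after translating the coordinates, the metric jet lies in $J'\setminus Y$. So $L$ is trivial at all these points, and therefore $R\in\mathcal N$. This contradicts condition a). ∎

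## V. A 5-Dimensional Metric without a Weyl-Lanczos Potential

Theorem 5 answers the question of [10] for $n=6$. For $n=5$ we need a non-generic example. Let

$$g_0=\frac{dx_1^2+dx_2^2}{\big(1+\frac14(x_1^2+x_2^2)\big)^2}+dx_3^2+dx_4^2\pm dx_5^2$$

be the product of the unit sphere with a flat 3-space. Put $f_s(x,y)=(x+sy)^{22}+(x-sy)^{22}$ and

$$\theta=f_1(x_2,x_3)\,dx_4+f_2(x_2,x_3)\,dx_1+f_1(x_1,x_4)\,dx_3+f_2(x_1,x_4)\,dx_2 .$$

**Theorem 6.** *Let $h=\theta\otimes dx_5+dx_5\otimes\theta$. For the analytic metric $g=g_0+h$, equation (W) has no smooth solution on any neighbourhood of the origin.*

*Proof. Step 1: a compatibility operator for $g_0$.* Greek indices take the values $1,2$, and $i,j,k$ take the values $3,4,5$. Define

$$a^i=(-\partial_4,\partial_3,0),\qquad b^i=(\partial_3\partial_5,\ \partial_4\partial_5,\ -\partial_3^2-\partial_4^2),\qquad\Theta^{ij}=a^ib^j+a^jb^i .$$

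Then $\Theta^{ij}\partial_j=0$ and $\Theta^i{}_i=0$. For a section $F$ of $\mathcal R$, put

$$U_{\alpha\beta}=\Theta^{ij}F_{\alpha i\beta j},\qquad V_\alpha=\Theta^{ij}\partial^kF_{kij\alpha},$$

$$QF=\Box\operatorname{rot}(\nabla^\beta U_{\alpha\beta})+(\Delta+2)\operatorname{rot}V .$$

Here $\Box=\partial^k\partial_k$, while $\Delta$ and $\operatorname{rot}$ are the Laplacian and the scalar curl on the sphere. The operator $Q$ has order 7.

Let $D_0$ and $R_0$ belong to $g_0$. If $F=D_0L+g_0\wedge P$ and $\nu_\alpha=\Theta^{ij}L_{\alpha ij}$, then (1) gives

$$U_{\alpha\beta}=-2\nabla_{(\alpha}\nu_{\beta)}+(g_0)_{\alpha\beta}\Theta^{ij}P_{ij},\qquad V_\alpha=\Box\nu_\alpha+\nabla_\alpha(\Theta^{ij}\partial^kL_{kij}).$$

On the unit sphere, $\operatorname{rot}(2\nabla^\beta\nabla_{(\alpha}\nu_{\beta)})=(\Delta+2)\operatorname{rot}\nu$. Hence $QF=0$. Also $QR_0=0$, because $R_0$ has only Greek components.

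*Step 2: separating the terms of $h$.* Suppose that $(L,P)$ solves (W) for $g$. The map $x\mapsto-x$ is an isometry of $g$, so after averaging we may assume $L(0)=0$. Form $M$ from $g_0$, $L$ and $P$. Since $h=O(|x|^{22})$, equation (W) gives

$$R_0+Mh=D_0(L-Th)+g_0\wedge P+O(|x|^{42}).$$

Therefore $QMh=O(|x|^{35})$.

The tensor $h$ is a sum of eight terms $\xi^{22}h_\xi$, where

$$\xi=x_\alpha+sx_i,\qquad h_\xi=dx_w\otimes dx_5+dx_5\otimes dx_w .$$

Here $(\alpha,i)$ is $(2,3)$ or $(1,4)$, and $s=\pm1,\pm2$. We identify each linear form $\xi$ with its differential. Let $\beta\in\{1,2\}$ and $j\in\{3,4\}$ be the two remaining indices. Then $w=j$ for $s=\pm1$, and $w=\beta$ for $s=\pm2$. Let $v$ be the element of $\{\beta,j\}$ other than $w$.

As $QM$ has order at most 8, we have $QM(\xi^{22}h_\xi)=\xi^{14}\varphi_\xi$ with $\varphi_\xi$ smooth. On the hyperplane $\xi=0$,

$$\varphi_\xi=\frac{22!}{14!}\,\sigma_Q(x,\xi)\,\sigma_M(x,\xi)h_\xi . \tag{9}$$

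The Taylor terms of degree 15 in $QMh$ give $\sum_\xi\xi^{14}\varphi^{(1)}_\xi=0$, where $\varphi^{(1)}_\xi$ is the linear part of $\varphi_\xi$.

Fix one $\xi$. For each of the seven other forms $\xi'$, differentiate this identity twice along a vector annihilated by $\xi'$ but not by $\xi$. These 14 derivatives remove the other seven terms, and show that $\varphi^{(1)}_\xi$ is a multiple of $\xi$. In particular, $\partial_v\varphi_\xi(0)=0$.

*Step 3: the contradiction.* Put $u=se_\alpha-e_i$. From the definition of $Q$, the symbol $\sigma_Q(0,\xi)F$ is a non-zero multiple of

$$F(u,e_j,e_\beta,e_5)+F(u,e_5,e_\beta,e_j).$$

All four vectors lie in $\ker\xi$. For $F=h_\xi\wedge S$, this expression equals $2S(u,e_v)$ if $w=j$, and $-S(u,e_v)$ if $w=\beta$.

Now differentiate (9) along $e_v$ at the origin, using Lemma 3 and $L(0)=0$. With $L'=\partial_vL(0)$, we obtain

$$L'(e_\alpha+se_i,\,u,\,e_v)+L'(e_\alpha+se_i,\,e_v,\,u)=0 .$$

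This holds for both signs of $s$. Its odd part in $s$ is $L'_{v\alpha\alpha}=L'_{vii}$. Writing $m_{ab}=\partial_aL_{abb}(0)$, with no summation, we have shown that

$$m_{12}=m_{13},\qquad m_{42}=m_{43},\qquad m_{21}=m_{24},\qquad m_{31}=m_{34}.$$

At the origin, $(DL)_{abab}=-2(m_{ab}+m_{ba})$. So the linear form

$$X\mapsto X_{1212}+X_{3434}-X_{1313}-X_{2424}$$

vanishes on $DL$ there. It also vanishes on $g\wedge P$, but it takes the value 1 on $R$. This contradicts (W). ∎

## Conclusion

A generic analytic metric has local Riemann-Lanczos potentials exactly when $n\le4$, and local Weyl-Lanczos potentials exactly when $n\le5$. These are the dimensions in which a 2-form has at least as many components as the Riemann tensor, or respectively the Weyl tensor, of a hypersurface. By Theorems 5 and 6, dimension 4 is the only dimension $n\ge4$ in which every analytic metric has a Weyl-Lanczos potential near every point.

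We have not classified the 4-dimensional metrics that fail the criterion of Theorem 2. These include all Einstein metrics, for which $\tau_1$ is constant. We have also not extended the existence theorems to smooth metrics that are not analytic.

## Appendix A: Three Algebraic Curvature Tensors

We work over $\mathbb C$, with an orthonormal basis $e_0,\dots,e_{n-1}$, where $n\ge5$ and $H=e_0^\perp$. The indices $i,j,k,l$ are non-zero and are not summed. We may prescribe $R|_H$ and $B_{ijk}=R_{ijk0}$ freely, provided that $B$ has the symmetries of $\mathcal L$.

Take $R|_H$ diagonal, with $R_{ijij}=\lambda_i\lambda_j$ for distinct non-zero numbers $\lambda_i$. Put $X=\rho_H(\omega)$ and $b_i=\omega_{i0}$. For distinct indices,

$$\begin{aligned}
X_{ijkl}&=b_lB_{ijk}-b_kB_{ijl}+b_jB_{kli}-b_iB_{klj},\\
X_{ikjk}&=\omega_{ij}(\lambda_j-\lambda_i)\lambda_k+b_k(B_{ikj}+B_{jki})-b_jB_{ikk}-b_iB_{jkk},\\
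X_{ijij}&=-2(b_iB_{ijj}+b_jB_{jii}).
\end{aligned}$$

The corresponding components of $g\wedge P$ are $0$, $P_{ij}$ and $P_{ii}+P_{jj}$.

**Condition a).** Suppose that $X\in\mathcal N|_H$. It suffices to prove $b=0$. Indeed, $\omega_{ij}(\lambda_j-\lambda_i)\lambda_k$ is then independent of $k$, which takes at least two values, so $\omega_{ij}=0$.

In all three cases we set

$$B_{123}=B_{241}=1,\qquad B_{231}=B_{412}=-1 .$$

Components that are not listed, or implied by antisymmetry in the first two indices, are zero. Then $X_{1234}=b_4$, $X_{1324}=b_3$, and $X_{123l}=b_l$ for $l\ge5$. So only $b_1$ and $b_2$ can be non-zero.

1. *Problem (R), $n=5$.* Here $X=0$. The components $X_{2434}$ and $X_{1434}$ give $\omega_{23}=\omega_{13}=0$. Then $X_{2131}=-b_1$ and $X_{1232}=2b_2$, so $b=0$.

2. *Either problem, $n\ge6$.* Add $B_{345}=1$ and $B_{453}=-1$. Then $X_{3451}=b_1$ and $X_{3452}=b_2$, so $b=0$.

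3. *Problem (W), $n=5$.* Add $B_{133}=B_{233}=1$. The sums $X_{1212}+X_{3434}$, $X_{1313}+X_{2424}$ and $X_{1414}+X_{2323}$ must all equal $\sum_iP_{ii}$. They are $0$, $-2b_1$ and $-2b_2$, so $b=0$. This is the injectivity used in Theorem 4.

**Condition b) in cases 1 and 2.** In these cases $X_{ijij}=0$ for every $X$ in the image of $\rho_H$, while

$$(h\wedge S)_{ijij}=h_{ii}S_{jj}+h_{jj}S_{ii}-2h_{ij}S_{ij}.$$

For (R), the vanishing of these components for all $h$ gives $S=0$.

For (W), the linear form $X_{ijij}+X_{klkl}-X_{ikik}-X_{jljl}$ vanishes on $E_H$. When it is evaluated on $h\wedge S$, the coefficient of $h_{ij}$ is $-2S_{ij}$ and the coefficient of $h_{ii}$ is $S_{jj}-S_{kk}$. Hence $S$ is a multiple of the metric. This completes the proof of Lemma 5.
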